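\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black, urlcolor=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ov}{\overline}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Non-tautological cycles on strata of differentials]{Non-tautological cycles\\ on strata of holomorphic differentials}
\author{Claude}
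\date{Autonomous unpublished manuscript}

\begin{abstract}
The tautological ring of a stratum of holomorphic differentials is generated by one divisor class $\eta$, and Dawei Chen has speculated that $\eta$ generates the rational Picard group of every varying stratum. We give counterexamples in every genus $g\geq 7$, using divisors of hyperelliptic curves. More generally, we prove that the loci of double covers of quadratic differentials are linearly independent in cohomology modulo $\eta$, in an explicit range. This gives non-tautological cycles of codimension $2h$ on the minimal stratum for $g\geq 8h+3$. For $g=12$ and even $g\geq 16$, we also find a non-tautological cycle on each non-hyperelliptic component of every stratum.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about algebraic cycles on spaces of curves with a holomorphic differential. Let $\mu=(m_1,\dots,m_n)$ be a tuple of positive integers with sum $2g-2$. The \textit{stratum} $\cH(\mu)$ parametrizes smooth pointed complex curves $(C,p_1,\dots,p_n)$ of genus $g$ with a differential $\omega$ whose divisor is $\sum_i m_ip_i$. Its quotient by scaling is denoted $\cP(\mu)$, and $\eta$ is the first Chern class of the line bundle on $\cP(\mu)$ spanned by $\omega$. Chow groups and cohomology are taken with rational coefficients.

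Chen \cite{Che19} showed that all $\psi$-, $\kappa$- and $\lambda$-classes restrict to polynomials in $\eta$ on $\cP(\mu)$. Thus $\eta$ generates the \textit{tautological ring}. A basic problem is whether a stratum carries any other cycles. For divisors, Chen speculated in \cite[Rmk.~3.2]{Che24} that the rational Picard group and the second cohomology of every \textit{varying} stratum are generated by $\eta$. Here varying means that the sum of the Lyapunov exponents is not the same on all Teichm\"uller curves.

This expectation holds when most zeros are simple. Tosteson \cite{Tos26} and Chen and Larson \cite{CL26} proved that the cohomology stabilizes to $\Q[\eta]$ as one adds unordered simple zeros, and Tosteson showed that the rational Picard group of the unprojectivized stratum vanishes in the stable range. In the other direction, Devkota and Grushevsky \cite{DG26} constructed non-tautological cycles on the compactifications of many strata. Their cycles are supported on the boundary, hence vanish on $\cP(\mu)$. To our knowledge, no non-tautological cycle of positive codimension was known on an open stratum of holomorphic differentials. See \cite{CY26} for a survey of the topology of strata.

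We construct such cycles in every positive codimension, and in particular disprove Chen's speculation.

\subsection{Hyperelliptic divisors}
Let $s,t\geq 1$ with $s+t=g-1$, and let
\begin{equation}
\label{eq:three}
\mu=(2s,2t), \qquad \mu=(2s,t,t), \qquad \mbox{or} \qquad \mu=(s,s,t,t).
\end{equation}
The \textit{hyperelliptic divisor} of $\cP(\mu)$ consists of the hyperelliptic curves on which the zeros written as $2s$ or $2t$ are Weierstrass points, and those written as $s,s$ or $t,t$ are conjugate pairs.

\begin{thm}
\label{thm:pic}
Let $\mu$ be as in \eqref{eq:three} with $\max(s,t)\geq 5$. The class of the hyperelliptic divisor in $H^2(\cP(\mu))$ is not a multiple of $\eta$. In particular,
\[
\mathrm{Pic}(\cH(\mu))\otimes\Q\neq 0.
\]
\end{thm}

The first examples occur in genus $7$, and for $g\geq 10$ the hypothesis is automatic. For every $g\geq 7$, the statement applies to the connected stratum $\cP(g-2,g-2,1,1)$. This stratum is varying: by \cite{YZ12}, a Teichm\"uller curve in it has sum of Lyapunov exponents $(g+1)/2$ exactly when it lies in the hyperelliptic divisor, and square-tiled surfaces are dense both in that divisor and in the stratum.

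\subsection{Prym loci}
Theorem \ref{thm:pic} is the first case of a statement in arbitrary codimension. A \textit{symmetry} of $\mu$ is a permutation $\sigma$ of $\{1,\dots,n\}$ such that $\sigma^2=\id$, $m_{\sigma(i)}=m_i$ for all $i$, and $m_i$ is even when $\sigma(i)=i$. Let $r(\sigma)$ be the number of orbits of $\sigma$, and let $M(\sigma)$ be the largest sum of the $m_i$ over one orbit.

\begin{defi}
\label{def:prym}
For a symmetry $\sigma$ and $h\geq 0$, the \textit{Prym locus}
\[
\cZ_h(\mu,\sigma)\subseteq\cP(\mu)
\]
consists of the points for which $C$ has an involution $\iota$ such that $\iota^*\omega=-\omega$, $\iota(p_i)=p_{\sigma(i)}$ for all $i$, and $C/\iota$ has genus $h$.
\end{defi}

These are the loci of canonical double covers of quadratic differentials. The codimension of $\cZ_h(\mu,\sigma)$ is $2h+r(\sigma)-1$. Our main result is:

\begin{thm}
\label{thm:prym}
Fix $\mu$. The classes $[\cZ_h(\mu,\sigma)]$, for all pairs $(h,\sigma)$ with
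\begin{equation}
\label{eq:bound}
M(\sigma)\geq 4\,r(\sigma)+\max(2,16h),
\end{equation}
are linearly independent in $H^*(\cP(\mu))/(\eta)$.
\end{thm}

By the Gysin sequence, the ideal $(\eta)$ is the kernel of the pull-back to $\cH(\mu)$. Thus Theorem \ref{thm:pic} follows from the case $h=0$ and $r(\sigma)=2$. The case $r(\sigma)=1$ gives:

\begin{cor}
\label{cor:minimal}
For $h\geq 1$ and $g\geq 8h+3$, the group $H^{4h}(\cH(2g-2))$ contains a nonzero algebraic class.
\end{cor}

These results also hold with unordered zeros, see Remark \ref{rmk:unordered}. Hence the hypothesis of many simple zeros in \cite{Tos26, CL26} cannot be replaced by a hypothesis of large genus.

\subsection{Arbitrary signatures}
Most tuples $\mu$ have no symmetry. In even genus, a different cycle treats all $\mu$ at once. Let $\cB_g\subset\M_g$ be the locus of bielliptic curves, which has codimension $g-1$.

\begin{thm}
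\label{thm:biell}
Let $g=12$, or let $g\geq 16$ be even. For every $\mu$ of genus $g$ and every non-hyperelliptic component $\cP$ of $\cP(\mu)$, the pull-back of $[\cB_g]$ is nonzero in $H^*(\cP)/(\eta)$.
\end{thm}

On $\M_g$, the class $[\cB_g]$ was shown to be non-tautological in these genera by van Zelm \cite{vZ18} and by Arena, Canning, Clader, Haburcak, Li, Mok, Tamborini \cite{ACC25}, building on Graber and Pandharipande \cite{GP03}. We use their method, after lifting their test family to the boundary of each stratum.

Our results are lower bounds, and we do not determine the full Picard groups. Strata of odd genus with no symmetry satisfying \eqref{eq:bound} are not covered.

\subsection{Structure of the paper}
We collect the required facts on degenerations in \S\ref{sec:deg}. The main construction is in \S\ref{sec:test} and takes place on certain meromorphic strata of genus $3$. There we build four test curves whose alternating sum has degree zero on every boundary divisor, while exactly one of the four meets the hyperelliptic divisor. In \S\ref{sec:glue} we show that the resulting non-vanishing is preserved under gluing. Theorems \ref{thm:prym} and \ref{thm:biell} are proved in \S\ref{sec:proofprym} and \S\ref{sec:proofbiell}. Examples and a numerical check are in \S\ref{sec:ex}.


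\section{Degenerations of differentials and involutions}
\label{sec:deg}

Here we review the compactification of strata and set up the notion used in our induction. In this section, the entries of $\mu$ are arbitrary integers different from $-1$. We pass freely between stacks and coarse spaces, as this only rescales the classes of irreducible subvarieties by positive factors. By \cite[Prop.~2.1]{Che19}, one has
\begin{equation}
\label{eq:etapsi}
\eta=(m_i+1)\,\psi_i \qquad \mbox{on } \cP(\mu).
\end{equation}

\subsection{Multi-scale differentials}
The space $\ov{\cP}(\mu)$ of projectivized multi-scale differentials of Bainbridge, Chen, Gendron, Grushevsky, M\"oller \cite{BCGGM19b} is a smooth proper Deligne--Mumford stack over $\ov{\M}_{g,n}$. It contains $\cP(\mu)$ as the complement of a normal crossing divisor, and its coarse space is projective \cite{CCM24}. We only meet points without horizontal nodes, and use the following facts from \cite{BCGGM19b} and \cite[\S\S3--4]{CMZ22}.

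\begin{enumerate}
\item[(M1)] Such a point consists of a stable pointed curve, an arrangement of its components in levels, a nonzero differential on each component, and a prong-matching at each node. The differentials have order $m_i$ at $p_i$. At a node $e$, they have order $\kappa_e-1\geq 0$ on the upper branch and $-\kappa_e-1$ on the lower branch. They have no other zeros or poles, and each level is taken up to scaling. The prong-matchings form a torsor under $\prod_e\mathbb{Z}/\kappa_e$, and are taken up to simultaneous rotation at all nodes crossing a level passage. All such data occur, subject to the \textit{global residue condition}: if a connected component of the part above a given level has no marked pole, then the residues at the nodes joining it to that level have sum zero.

\item[(M2)] The branches of the boundary through the point correspond to the level passages. Let $t_i$ be a local equation of the $i$-th branch, and $\ell_i$ the least common multiple of the $\kappa_e$ crossing the $i$-th passage. Up to a unit, the smoothing parameter of a node $e$ is $\prod_i t_i^{\ell_i/\kappa_e}$, with the product over the passages crossed by $e$.

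\item[(M3)] The class $\eta$ extends to $\ov{\cP}(\mu)$ as the class of the line spanned by the differential on the top level.

\item[(M4)] Let $\Gamma$ be a two-level graph with two vertices, enhanced by the numbers $\kappa_e$, for which the global residue condition imposes no constraint. Let $\mu',\mu''$ be the signatures of its vertices, $D_\Gamma$ the corresponding (possibly reducible) boundary divisor, and $D_\Gamma^\circ\subseteq D_\Gamma$ the open locus with graph exactly $\Gamma$. Labeling the edges of $\Gamma$ gives a finite cover $\widetilde{D}_\Gamma$ of $D_\Gamma$, and on coarse spaces there is a finite surjection
\[
p\colon\widetilde{D}_\Gamma\longrightarrow\ov{\cP}(\mu')\times\ov{\cP}(\mu'').
\]
Over $\cP(\mu')\times\cP(\mu'')$, this map forgets only the class of the prong-matching.
\end{enumerate}

If $\Gamma$ has one edge, or two edges with coprime $\kappa_e$, then there is a single class of prong-matchings. In this case, an irreducible component of $D_\Gamma$ is determined by a component of $\cP(\mu')$ and a component of $\cP(\mu'')$.

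Consider a family with constant enhanced level graph, and a node $e$ crossing only the $i$-th passage. By (M2), the normal bundle of the $i$-th branch has class
\begin{equation}
\label{eq:normal}
-\frac{\kappa_e}{\ell_i}\left(\psi_{e^+}+\psi_{e^-}\right)
\end{equation}
on the family, where $e^\pm$ are the two branches of the node.

\subsection{Negligible classes}
A class in $H^{2d}(\ov{\cP}(\mu))$ is \textit{negligible} if it is the sum of an element of $\eta\cdot H^{2d-2}(\ov{\cP}(\mu))$ and of classes pushed forward from the normalizations of boundary divisors.

\begin{lemma}
\label{lem:negl}
A class in $H^{2d}(\ov{\cP}(\mu))$ is negligible if and only if its restriction to $\cP(\mu)$ lies in the ideal $(\eta)$.
\end{lemma}

\begin{proof}
The restriction map has image $W_{2d}H^{2d}(\cP(\mu))$, and its kernel is spanned by the push-forwards from the normalized boundary \cite[Cor.~3.2.17 and 8.2.8]{Del}. Multiplication by $\eta$ is a morphism of mixed Hodge structures of type $(1,1)$, hence is strict for the weight filtration. Thus an element of $W_{2d}H^{2d}(\cP(\mu))$ which is divisible by $\eta$ lies in $\eta\cdot W_{2d-2}H^{2d-2}(\cP(\mu))$, and the statement follows.
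\end{proof}

\subsection{Connected components}
When all $m_i$ are even, the \textit{parity} of $\omega$ is $h^0(\sum_i \frac{m_i}{2}p_i)$ modulo $2$. It equals the Arf invariant of the quadratic form on $H_1(C,\mathbb{Z}/2)$ given on simple loops by $q(\gamma)=\mathrm{ind}_\omega(\gamma)+1$, where $\mathrm{ind}_\omega$ is the winding number \cite{Joh80, KZ03, Boi15}. We need three cases of the classification of components.

\begin{enumerate}
\item[(C1)] Let $g=1$ and $N=\gcd(\mu)>0$. The components of $\cP(\mu)$ are distinguished by the order of the $N$-torsion divisor class $\sum_i(m_i/N)\,p_i$ \cite[Thm~1.1]{Boi15}. This holds with labeled points: the configurations giving a fixed class form an open subset of a translate of an abelian subvariety of $C^n$, and the modular curves $Y_1(N')$ are connected.

\item[(C2)] Let $g=2$, and let $\mu$ consist of three distinct nonzero even integers, one of which is at most $-4$. Then the components of $\cP(\mu)$ are distinguished by the parity \cite[Thm~1.2]{Boi15}.

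\item[(C3)] Let $g\geq 4$ and all $m_i>0$. If all $m_i$ are even, then $\cP(\mu)$ has two non-hyperelliptic components, distinguished by the parity. Otherwise it has exactly one \cite[Thm~1]{KZ03}.
\end{enumerate}

The next statement is well known.

\begin{lemma}
\label{lem:parity}
Suppose that a point of $\ov{\cP}(\mu)$ has even orders at all marked points and nodes. Then the parity of the nearby points of $\cP(\mu)$ is the sum of the parities of its irreducible components.
\end{lemma}

\begin{proof}
A nearby smooth curve has a symplectic basis formed by symplectic bases of the components, together with pairs whose first member is a vanishing cycle. The winding numbers of the former are those of the limit. A vanishing cycle has odd winding number $\pm\kappa_e$, hence $q$ vanishes on it, and its pair does not contribute to the Arf invariant.
\end{proof}

\subsection{Limits of involutions}
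Assume now that all $m_i$ are nonzero. Symmetries and Prym loci are defined as in the introduction. In the period coordinates $H^1(C\setminus\{\mbox{poles}\},\{\mbox{zeros}\};\mathbb{C})$, the deformations to which $\iota$ extends form the $(-1)$-eigenspace of $\iota$. The invariant part is the analogous group for $C/\iota$. Hence $\cZ_h(\mu,\sigma)$ has pure codimension
\begin{equation}
\label{eq:codim}
\left\{
\begin{array}{ll}
2h+r(\sigma)-1 & \mbox{if $\mu$ has no poles,}\\[.1cm]
2h+r(\sigma)-2 & \mbox{otherwise.}
\end{array}
\right.
\end{equation}

\begin{lemma}
\label{lem:limit}
The stable curve underlying a point of the closure $\ov{\cZ}_h(\mu,\sigma)$ in $\ov{\cP}(\mu)$ has an involution which permutes the marked points by $\sigma$, preserves each level, acts by $-1$ on the differential of each level, and has quotient of arithmetic genus $h$. In particular, it is not the identity on any component.
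\end{lemma}

\begin{proof}
Choose a family over a disc with coordinate $t$, with the given point at $t=0$ and all other points in $\cZ_h(\mu,\sigma)$. After a base change, the involutions form a family, and this extends to the stable model. The quotient is flat over the disc, so the genus is constant. The differential on a component $C_v$ is the limit of $t^{-n_v}\omega_t$ for a unique integer $n_v$, and these integers determine the levels. The identity $\iota^*\omega_t=-\omega_t$ shows that $\iota$ preserves $n_v$, and it passes to the limit.
\end{proof}

\subsection{Detectable loci}
The following strong form of non-vanishing will be preserved under gluing.

\begin{definition}
\label{def:detect}
A Prym locus $\cZ_h(\mu,\sigma)$ of codimension $d$ is \textit{detectable} if there is a linear form $\phi$ on $H^{2d}(\cP(\mu))$ such that:
\begin{enumerate}[(i)]
\item $\phi$ vanishes on $\eta\cdot H^{2d-2}(\cP(\mu))$;
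\item $\phi[Y]\geq 0$ for every irreducible component $Y$ of every Prym locus of codimension $d$ in $\cP(\mu)$;
\item for such a Prym locus $\cZ_{\tilde h}(\mu,\tilde\sigma)$, one has $\phi[\cZ_{\tilde h}(\mu,\tilde\sigma)]>0$ if and only if $(\tilde h,\tilde\sigma)=(h,\sigma)$.
\end{enumerate}
\end{definition}

By Lemma \ref{lem:negl}, any linear form on $H^{2d}(\ov{\cP}(\mu))$ vanishing on negligible classes factors through a form on $H^{2d}(\cP(\mu))$ satisfying (i).


\section{Four test curves in genus three}
\label{sec:test}

Here we treat two series of meromorphic strata of genus $3$, with signatures
\begin{align}
\label{eq:typeA}
(a,b,c)&=(4k+2,\,2,\,-4k) && \mbox{for } k\geq 2,\\
\label{eq:typeB}
(a,b,c)&=(-4k,\,-4,\,4k+8) && \mbox{for } k\geq 3.
\end{align}
In both cases, $a+b+c=4$, the three entries are distinct and even, $a/b$ is an integer $\geq 3$, and $|c|/4$ is an integer $\geq 2$. We call the marked points $x,y,z$. Let
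\[
\cZ:=\cZ_0((a,b,c),\id)
\]
be the divisor of hyperelliptic curves on which $x,y,z$ are Weierstrass points.

\begin{theorem}
\label{thm:block}
The divisor $\cZ\subset\cP(a,b,c)$ is detectable.
\end{theorem}

The test curves are made of two fixed elliptic curves and a moving rational curve. Each elliptic curve comes in a symmetric and a non-symmetric version. The divisor $\cZ$ requires both to be symmetric, while a boundary divisor can distinguish the two versions of at most one of them.

\subsection{The construction}
\label{sec:construction}
On an elliptic curve, let $\epsilon$ and $\delta$ be divisor classes of order $2$ and $a/b$, respectively. Define pointed curves $(E_i,x,u)$ for $i=0,1$ by
\[
x-u\sim\epsilon \quad\mbox{on } E_0, \qquad\qquad x-u\sim\epsilon+\delta \quad\mbox{on } E_1.
\]
Both carry a differential with divisor $a\,x-a\,u$. On $E_1$, the class $x-u$ is not $2$-torsion.

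Similarly, let $\tau$ be a divisor class of order $|c|/4$ on an elliptic curve, and choose $(F_j,z,v_1,v_2)$ for $j=0,1$, with distinct marked points, such that
\[
v_1+v_2-2z\sim 0 \quad\mbox{on } F_0, \qquad\qquad v_1+v_2-2z\sim\tau \quad\mbox{on } F_1.
\]
Both carry a differential with divisor $c\,z-\frac{c}{2}(v_1+v_2)$. Half of this divisor is principal in both cases, so both differentials have odd parity.

For $\lambda\in\M_{0,4}=\mathbb{C}\setminus\{0,1\}$, let $R_\lambda$ be the projective line with coordinate $w$, marked point $y=\lambda$, and differential
\begin{equation}
\label{eq:omegaR}
w^{c/2-2}\,(w-1)^{a-2}\,(w-\lambda)^b\,dw.
\end{equation}
This has order $c/2-2$ at both $0$ and $\infty$. Form the curve
\[
F_j\cup R_\lambda\cup E_i
\]
by gluing $v_1,v_2,u$ to $0,\infty,1$, respectively. It has genus $3$, and the orders at each node have sum $-2$. The orders force three levels, with $R_\lambda$ in the middle. The top component is $F_j$ in case \eqref{eq:typeA} and $E_i$ in case \eqref{eq:typeB}. It contains a marked pole, so the global residue condition is empty. Set
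\[
\kappa:=|c/2-1| \qquad\mbox{and}\qquad \kappa':=|c/2+b-1|.
\]
These numbers are odd and differ by $|b|\in\{2,4\}$. Hence $\kappa$ is prime to both $b$ and $\kappa'$.

The prong-matching at $u$ is unique up to rotation. Those at $v_1,v_2$ fall into $\kappa$ classes, which form a cyclic cover of $\M_{0,4}$. This cover is connected. Indeed, the leading coefficient of \eqref{eq:omegaR} is $\lambda^b$ at $0$ and is constant at $\infty$, so a loop around $\lambda=0$ acts on the classes by $\pm b\in\mathbb{Z}/\kappa$.

Completing this cover, and passing to a further finite cover in order to lift to the stack, we obtain a smooth connected projective curve $S$ with maps
\[
\lambda\colon S\longrightarrow\ov{\M}_{0,4} \qquad\mbox{and}\qquad f_{ij}\colon S\longrightarrow\ov{\cP}(a,b,c) \quad\mbox{for } i,j\in\{0,1\}.
\]
We use the same prong-matchings at $v_1,v_2$ for $f_{0j}$ and $f_{1j}$. Define
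\[
\beta_{ij}:=\frac{f_{ij*}[S]}{\deg\lambda} \qquad\mbox{and}\qquad \beta:=\beta_{00}-\beta_{01}-\beta_{10}+\beta_{11}.
\]

\subsection{The boundary divisors}
When $\lambda$ tends to $0$, $1$ or $\infty$, the rational curve breaks into a component $R_E$ meeting $E_i$ and another component $R_F$. The dual graphs for general $\lambda$, for $\lambda=1$, and for $\lambda\in\{0,\infty\}$ are, with $F_j$ on the left:
\begin{center}
\begin{tikzpicture}[scale=.8, ell/.style={draw,circle,inner sep=2pt}, rat/.style={circle,fill,inner sep=1.3pt}]
\node[ell] (A1) at (0,0) {$\scriptstyle 1$};
\node[rat] (A2) at (1.3,0) {};
\node[ell] (A3) at (2.5,0) {$\scriptstyle 1$};
\draw (A1) to[bend left] (A2);
\draw (A1) to[bend right] (A2);
\draw (A2)--(A3);
\draw (A1)--(0,-.7) node[below] {$\scriptstyle z$};
\draw (A2)--(1.3,-.7) node[below] {$\scriptstyle y$};
\draw (A3)--(2.5,-.7) node[below] {$\scriptstyle x$};
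\node[ell] (B1) at (4.5,0) {$\scriptstyle 1$};
\node[rat] (B2) at (5.8,0) {};
\node[rat] (B3) at (6.7,0) {};
\node[ell] (B4) at (7.8,0) {$\scriptstyle 1$};
\draw (B1) to[bend left] (B2);
\draw (B1) to[bend right] (B2);
\draw (B2)--(B3)--(B4);
\draw (B1)--(4.5,-.7) node[below] {$\scriptstyle z$};
\draw (B3)--(6.7,-.7) node[below] {$\scriptstyle y$};
\draw (B4)--(7.8,-.7) node[below] {$\scriptstyle x$};
\node[ell] (C1) at (9.8,0) {$\scriptstyle 1$};
\node[rat] (C2) at (11.1,0) {};
\node[rat] (C3) at (12,0) {};
\node[ell] (C4) at (13.1,0) {$\scriptstyle 1$};
\draw (C1)--(C2)--(C3)--(C4);
\draw (C1) to[bend left=40] (C3);
\draw (C1)--(9.8,-.7) node[below] {$\scriptstyle z$};
\draw (C2)--(11.1,-.7) node[below] {$\scriptstyle y$};
\draw (C4)--(13.1,-.7) node[below] {$\scriptstyle x$};
\end{tikzpicture}
\end{center}
The order on $R_E$ at the new node is $c-4$ for $\lambda=1$, and $c/2+b-2$ otherwise. It is less than $-1$ in case \eqref{eq:typeA} and positive in case \eqref{eq:typeB}. Thus $F_j,R_F,R_E,E_i$ lie on four consecutive levels, in this order or in the reverse one.

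It follows that the test curves meet only four types of boundary divisors. In the table, the $E$-side and the $F$-side are the vertices containing $x$ and $z$, respectively.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
 & \lambda & \kappa_e & \mbox{$E$-side} & \mbox{$F$-side}\\ \hline
\Gamma_1 & \mbox{all} & |a-1| & (a,-a) & (a-2,b,c)\\
\Gamma_2 & \mbox{all} & \kappa,\kappa & (a,b,\frac c2-2,\frac c2-2) & (c,-\frac c2,-\frac c2)\\
\Gamma_3 & 1 & |c-3| & (a,b,c-4) & (c,2-c)\\
\Gamma_4 & 0,\infty & \kappa,\kappa' & (a,\frac c2-2,\frac c2+b-2) & (c,b,-\frac c2,-\frac c2-b)
\end{array}
\]
Write $D_m:=D_{\Gamma_m}$. Each point of a test curve lies on at most one branch of each $D_m$.

\begin{lemma}
\label{lem:numbers}
For all $i,j$, one has $\beta_{ij}\cdot\eta=0$ and
\[
\beta_{ij}\cdot D_1=-1,\quad \beta_{ij}\cdot D_2=-\frac{\kappa+\kappa'}{\kappa},\quad \beta_{ij}\cdot D_3=1,\quad \beta_{ij}\cdot D_4=\frac{2}{\kappa}.
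\]
Moreover, the divisors $f_{ij}^*D_3$ and $f_{ij}^*D_4$ on $S$ do not depend on $i,j$.
\end{lemma}

\begin{proof}
The top level is constant, so $\eta$ has degree zero by (M3). At $\lambda=0,1,\infty$, the smoothing parameter of the new node is a local coordinate on $\ov{\M}_{0,4}$. Hence (M2) gives
\[
f_{ij}^*D_3=\lambda^*[1] \qquad\mbox{and}\qquad \kappa\, f_{ij}^*D_4=\lambda^*([0]+[\infty]).
\]
Near the test curves, (M2) also shows that the boundary divisors $\delta_{1:\{x\}}$ and $\delta_{\rm irr}$ of $\ov{\M}_{3,3}$ pull back to $D_1$ and $2D_2+(\kappa+\kappa')D_4$, respectively. Each $\psi$-class on $\ov{\M}_{0,4}$ has degree $1$. Thus on the family of stable curves over $\ov{\M}_{0,4}$, the divisor $\delta_{1:\{x\}}$ has degree $-1$, and $\delta_{\rm irr}$ has degree $-2+2=0$. The remaining two numbers follow.
\end{proof}

The divisors $D_m$ may be reducible, so we need to know which components are met.

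\begin{lemma}
\label{lem:boundary}
One has $\beta\cdot D=0$ for every irreducible boundary divisor $D$ of $\ov{\cP}(a,b,c)$.
\end{lemma}

\begin{proof}
We may assume that $D$ is a component of some $D_m$.

\smallskip
\noindent\textit{Case 1: $m=1$.} The curve $f_{ij}(S)$ lies in one component of $D_1$ and meets no other. Since $\Gamma_1$ has one edge, this component is determined by $E_i$ and by the component of $\cP(a-2,b,c)$ obtained by smoothing $F_j\cup R_\lambda$. By Lemma \ref{lem:parity}, the smoothing has odd parity for both values of $j$. By (C2), its component does not depend on $j$. Then Lemma \ref{lem:numbers} gives
\[
\beta_{i0}\cdot D=\beta_{i1}\cdot D \qquad\mbox{for } i=0,1.
\]

\smallskip
In the remaining cases, we show instead that
\begin{equation}
\label{eq:forgetE}
\beta_{0j}\cdot D=\beta_{1j}\cdot D \qquad\mbox{for } j=0,1.
\end{equation}
Let $\nu$ be the signature of the $E$-side of $\Gamma_m$ for $m\in\{2,3,4\}$, and let $N=\gcd(\nu)$. The table shows that $N$ divides $b$. At a point of $f_{ij}(S)\cap D_m$, the $E$-side consists of $E_i$ with a rational tree attached at $u$. The torsion class of (C1) specializes there to $(a/N)(x-u)$, and its order is preserved under specialization. Since $a/b$ divides $a/N$, one has $(a/N)\delta=0$. Therefore:
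\begin{equation}
\label{eq:sameE}
\mbox{the component of $\ov{\cP}(\nu)$ containing the $E$-side is independent of $i$.}
\end{equation}

\smallskip
\noindent\textit{Case 2: $m\in\{3,4\}$.} Let $s\in S$ be a point mapping to $D_m$. The points $f_{0j}(s)$ and $f_{1j}(s)$ have the same $F$-side, namely $F_j\cup R_F$ with the same class of prong-matchings. The graph $\Gamma_m$ has a single class of prong-matchings, as it has either one edge or two edges with coprime $\kappa_e$. By \eqref{eq:sameE}, the two points lie on the same component of $D_m$. Their intersection multiplicities agree by Lemma \ref{lem:numbers}, and \eqref{eq:forgetE} follows.

\smallskip
\noindent\textit{Case 3: $m=2$.} The curve $f_{ij}(S)$ lies in one component of $D_2$ and meets no other. Label the edges of $\Gamma_2$ by $v_1,v_2$, and let $\widetilde D$ be the component of $\widetilde{D}_{\Gamma_2}$ containing the resulting lift of $f_{0j}$. By (M4), it maps onto a component of the product of the two compactified strata. By \eqref{eq:sameE}, it then has a point over the pair $(R_\lambda\cup E_1,\,F_j)$, for any $\lambda\in\M_{0,4}$. The curve $f_{1j}(S)$ contains all classes of prong-matchings on $F_j\cup R_\lambda\cup E_1$, so it passes through the image of this point. Hence $f_{0j}(S)$ and $f_{1j}(S)$ lie in the same component of $D_2$, and Lemma \ref{lem:numbers} gives \eqref{eq:forgetE}.

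\smallskip
In each case, the four terms of $\beta\cdot D$ cancel in pairs.
\end{proof}

\subsection{The hyperelliptic divisor}

\begin{lemma}
\label{lem:hyp}
One has $\beta_{00}\cdot\ov{\cZ}>0$, and $\beta_{ij}\cdot\ov{\cZ}=0$ for $(i,j)\neq(0,0)$.
\end{lemma}

\begin{proof}
Suppose that a point of $f_{ij}(S)$ lies in $\ov{\cZ}$, and let $\iota$ be the involution from Lemma \ref{lem:limit}. It fixes $x,y,z$, hence preserves $E_i$ and $F_j$. On $E_i$, it is nontrivial and fixes $x$ and $u$. Thus $x-u$ is $2$-torsion, and $i=0$. If $\iota$ fixed $v_1$ and $v_2$, then it would fix all special points of a rational component, and be the identity there. So $\iota$ exchanges $v_1$ and $v_2$. Thus $v_1+v_2\sim 2z$, and $j=0$. Finally, if $\lambda\in\M_{0,4}$, then $\iota$ acts on $R_\lambda$ by $w\mapsto 1/w$ and fixes $y$, so that $\lambda=-1$. We conclude that $f_{00}(S)$ is not contained in $\ov{\cZ}$, and that the other three curves are disjoint from $\ov{\cZ}$.

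It remains to show that $f_{00}(S)$ meets $\ov{\cZ}$. The involution just described makes $F_0\cup R_{-1}\cup E_0$ an admissible double cover of a genus $0$ curve. By \cite[\S4]{HM82}, it deforms to smooth hyperelliptic curves on which $x,y,z$ are Weierstrass points. On these curves, $ax+by+cz$ is a canonical divisor, since $a,b,c$ are even with sum $4$. This gives a family in $\cZ$. Its limit in $\ov{\cP}(a,b,c)$ is anti-invariant, hence has equal orders at $v_1$ and $v_2$. By degree count, its orders at all nodes are those of \S\ref{sec:construction}. These determine the levels and the differentials up to scaling. As all classes of prong-matchings occur on $f_{00}(S)$, the limit lies on $f_{00}(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:block}]
By Lemmas \ref{lem:numbers} and \ref{lem:boundary}, the pairing with $\beta$ vanishes on the negligible classes of degree $2$. It thus factors through a linear form $\phi$ on $H^2(\cP(a,b,c))$ with $\phi(\eta)=0$. By Lemma \ref{lem:hyp}, one has $\phi[\cZ]>0$. The divisor $\cZ$ is irreducible, being dominated by $\M_{0,8}$. Since $a,b,c$ are distinct, \eqref{eq:codim} shows that it is the only Prym locus of codimension one.
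\end{proof}


\section{Gluing Prym loci}
\label{sec:glue}

Here we show how to combine detectable loci. Let $\mu'$ be a signature with positive entries $m'_i$, and $\sigma'$ a symmetry of $\mu'$. Let $I$ be a non-empty set of indices fixed by $\sigma'$, such that the $m_i'$ with $i\in I$ are pairwise distinct. Let $\mu''$ be a signature consisting of the entries $-m_i'-2$ for $i\in I$ together with some positive entries, and let $\sigma''$ be a symmetry of $\mu''$. It fixes each pole.

Define $\mu$ by replacing the entries of $\mu'$ indexed by $I$ with the positive entries of $\mu''$. The symmetries $\sigma'$ and $\sigma''$ induce a symmetry $\sigma$ of $\mu$. For $h',h''\geq 0$, set
\[
h:=h'+h''+|I|-1.
\]
Let $d,d',d''$ be the codimensions of
\[
\cZ:=\cZ_h(\mu,\sigma),\qquad \cZ':=\cZ_{h'}(\mu',\sigma'),\qquad \cZ'':=\cZ_{h''}(\mu'',\sigma'').
\]
Since $r(\sigma)=r(\sigma')+r(\sigma'')-2|I|$, formula \eqref{eq:codim} gives
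\begin{equation}
\label{eq:additive}
d=d'+d''.
\end{equation}

\begin{theorem}
\label{thm:glue}
If $\cZ'$ and $\cZ''$ are detectable, then so is $\cZ$.
\end{theorem}

Let $\Gamma$ be the graph with top vertex of signature $\mu'$, bottom vertex of signature $\mu''$, and edges indexed by $I$. The global residue condition for $\Gamma$ follows from the residue theorem on the bottom component. The numbers $\kappa_e$ are distinct, so $\Gamma$ has no automorphisms, and (M4) gives a finite surjection
\[
p\colon D_\Gamma^\circ\longrightarrow\cP(\mu')\times\cP(\mu'').
\]
We start with a set-theoretic statement.

\begin{lemma}
\label{lem:smoothing}
The image of $\ov{\cZ}\cap D^\circ_\Gamma$ under $p$ contains $\cZ'\times\cZ''$.
\end{lemma}

\begin{proof}
Take $(C',\omega')\in\cZ'$ and $(C'',\omega'')\in\cZ''$. Let $X'$ and $X''$ be the quotient curves, marked at the branch points and at the images of the marked points. The squares of $\omega'$ and $\omega''$ descend to quadratic differentials $q'$ and $q''$. At the points indexed by $i\in I$, these have orders $m_i'-1$ and $-m_i'-3$, with sum $-4$. Gluing along $I$ gives a twisted quadratic differential on a stable pointed curve $X'\cup X''$ of genus $h$, with $X'$ on top.

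The differential $q'$ has a zero of odd order, so it is not a square. Hence the global $2$-residue condition holds \cite[Def.~1.4(4)(ii)]{BCGGM19a}. By \cite[Thm~1.5]{BCGGM19a}, the twisted differential is a limit of quadratic differentials on smooth curves of genus $h$ with the same orders at the marked points.

Consider the canonical double covers of this family. After a base change, they converge to an admissible double cover of $X'\cup X''$. Over $X'$ and $X''$, the limit is the cover defined by the square root of $q'$ and $q''$, respectively, that is, $C'$ and $C''$. These covers are branched at the nodes, so the limit is $C'\cup C''$. Labeling the zeros according to their limits, we get a family in $\cZ$ converging to a point of $D_\Gamma^\circ$ over the given pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glue}]
Let $\phi'$ and $\phi''$ be linear forms detecting $\cZ'$ and $\cZ''$, extended by zero in all other degrees. Define
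\[
\Phi(\alpha):=(\phi'\otimes\phi'')\left(p_*\big(\alpha|_{D_\Gamma^\circ}\big)\right) \qquad\mbox{for }\alpha\in H^{2d}(\ov{\cP}(\mu)).
\]

First we show that $\Phi$ vanishes on negligible classes. Let $\eta',\eta''$ be the tautological classes of the two factors. By (M3), the class $\eta$ restricts to $p^*\eta'$. By \eqref{eq:normal} and \eqref{eq:etapsi}, the normal bundle of $D_\Gamma^\circ$ has class proportional to $p^*(\eta''-\eta')$. A connected component of $D_\Gamma^\circ$ lies in the smooth locus of one irreducible boundary divisor and avoids all others. By the self-intersection formula, every negligible class thus restricts to an element of the ideal $(p^*\eta',p^*\eta'')$. The vanishing follows from the projection formula and property (i) for $\phi'$ and $\phi''$. Hence $\Phi$ factors through a form $\phi$ on $H^{2d}(\cP(\mu))$ satisfying (i).

Next, let $Y$ be an irreducible component of a Prym locus $\cZ_{\tilde h}(\mu,\tilde\sigma)$ of codimension $d$. Since $D_\Gamma$ is a Cartier divisor not containing $\ov{Y}$, the restriction of $[\ov{Y}]$ to $D_\Gamma^\circ$ is a combination, with positive coefficients, of the irreducible components $V$ of $\ov{Y}\cap D_\Gamma^\circ$. Each $V$ has codimension $d$ in $D_\Gamma^\circ$.

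At a point of $V$, the involution of Lemma \ref{lem:limit} preserves both components. It fixes every node, because the $\kappa_e$ are distinct. As there are finitely many Prym loci, it follows that
\[
p(V)\subseteq\cZ_{\tilde h'}(\mu',\tilde\sigma')\times\cZ_{\tilde h''}(\mu'',\tilde\sigma'')
\]
for some pairs $(\tilde h',\tilde\sigma')$ and $(\tilde h'',\tilde\sigma'')$ which glue to $(\tilde h,\tilde\sigma)$. By \eqref{eq:additive}, this product has codimension $d$. Since $p$ is finite, we get $p(V)=Y'\times Y''$ for irreducible components $Y',Y''$ of the two factors. So the contribution of $V$ to $\phi[Y]$ is a positive multiple of
\[
\phi'[Y']\cdot\phi''[Y'']\geq 0.
\]
This proves (ii). The contribution can be nonzero only if the two pairs are $(h',\sigma')$ and $(h'',\sigma'')$, in which case $(\tilde h,\tilde\sigma)=(h,\sigma)$.

Finally, choose components $Y'$ of $\cZ'$ and $Y''$ of $\cZ''$ on which $\phi'$ and $\phi''$ are positive. By Lemma \ref{lem:smoothing}, some component of $\ov{\cZ}\cap D_\Gamma^\circ$ maps onto $Y'\times Y''$. Hence $\phi[\cZ]>0$, and (iii) follows.
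\end{proof}


\section{Proof of Theorem \ref{thm:prym}}
\label{sec:proofprym}

We now assemble the loci in Theorem \ref{thm:prym} from the divisors of \S\ref{sec:test} and some loci of codimension zero. We prove the following stronger statement.

\begin{theorem}
\label{thm:detect}
If $\mu$ has positive entries and $(h,\sigma)$ satisfies \eqref{eq:bound}, then $\cZ_h(\mu,\sigma)$ is detectable.
\end{theorem}

\begin{proof}
Let $m>0$ be even. Each of the signatures
\[
(6),\qquad (m+2,\,-m-2),\qquad \left(\tfrac m2,\,\tfrac m2,\,-m-2\right)
\]
has exactly one pair $(h,\sigma)$ for which \eqref{eq:codim} is zero. The corresponding Prym loci are non-empty. They contain, respectively, the hyperelliptic curves of genus $4$ with a marked Weierstrass point, the elliptic curves with two points differing by $2$-torsion, and the differential $(w^2-1)^{m/2}dw$ on $\mathbb{P}^1$. These three loci are detectable, by evaluating $H^0$ at one of their points.

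Apply Theorem \ref{thm:glue} with $\mu''$ equal to \eqref{eq:typeA}, to \eqref{eq:typeB}, or to one of the last two signatures above. By Theorem \ref{thm:block}, we get four moves which take detectable loci in holomorphic strata to detectable loci. Each move replaces zeros fixed by the symmetry, as follows:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{llll}
\mathrm{(A)} & (m)\mapsto(m+4,\,2) & \mbox{for } m\equiv 2 \bmod 4,\ m\geq 6, & h\mapsto h;\\
\mathrm{(B)} & (m,2)\mapsto(m+10) & \mbox{for } m\equiv 2 \bmod 4,\ m\geq 10, & h\mapsto h+1;\\
\mathrm{(C)} & (m)\mapsto(m+2) & \mbox{for } m \mbox{ even}, & h\mapsto h;\\
\mathrm{(D)} & (m)\mapsto(\frac m2,\frac m2) & \mbox{for } m \mbox{ even}, & h\mapsto h.
\end{array}
\]
In (A) and (B), one takes $4k=m+2$. The new zeros are fixed in (A)--(C) and exchanged in (D). Moves (C) and (D) are instances of the operations of bubbling a handle and breaking a zero of Kontsevich and Zorich \cite{KZ03}.

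Let $r=r(\sigma)$. Start from $\cZ_0((6),\id)$ and apply (A) to the largest zero $r-1$ times. This gives the signature $(4r+2,2^{r-1})$ with quotient genus $0$. If $h\geq 1$, apply to the largest zero the sequence (A), (B), (C) a total of $h-1$ times, followed by (A), (B). Each full sequence adds $16$ to the largest order, so the congruence conditions hold throughout. We obtain that
\[
\cZ_h\big((m_0,2^{r-1}),\,\id\big) \qquad\mbox{with}\qquad m_0=4r+\max(2,16h)
\]
is detectable.

The sums of the entries of $\mu$ over the orbits of $\sigma$ are $r$ positive even integers, and the largest is at least $m_0$ by \eqref{eq:bound}. Using (C), we raise the orders of the $r$ zeros to these sums. Using (D), we then split the zeros corresponding to the orbits of size two. The result is $\cZ_h(\mu,\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prym}]
It is enough to consider loci of a fixed codimension $d$. By Theorem \ref{thm:detect}, each of them has a linear form on the degree $2d$ part of $H^*(\cP(\mu))/(\eta)$ which is nonzero on its class and zero on the classes of the others.
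\end{proof}

\begin{remark}
\label{rmk:unordered}
Let $G$ be the group permuting the zeros of equal order. The image of $\cZ_h(\mu,\sigma)$ in $\cP(\mu)/G$ pulls back to a positive combination of the components of the loci $\cZ_h(\mu,\tilde\sigma)$, for $\tilde\sigma$ conjugate to $\sigma$ under $G$. The same linear forms then show that Theorem \ref{thm:prym} holds on $\cP(\mu)/G$, with one $\sigma$ chosen in each conjugacy class.
\end{remark}


\section{Proof of Theorem \ref{thm:biell}}
\label{sec:proofbiell}

Let $g$ be as in Theorem \ref{thm:biell} and set $k:=g-1$. Consider the map
\[
\xi\colon\M_{1,k}\times\M_{1,k}\longrightarrow\ov{\M}_g
\]
which glues two elliptic curves $E$ and $E'$ along their $k$ marked points. We recall two facts used in \cite{vZ18, ACC25}.

First, $\xi^*[\ov{\cB}_g]$ is a positive multiple of the class of the diagonal $\Delta$. Indeed, if an involution of $E\cup E'$ preserves both components, then its quotient has genus at least $k/2-1>1$. If it exchanges them, then the quotient has genus $1$ exactly when all nodes are fixed. Conversely, the curves over $\Delta$ arise from bielliptic curves whose branch points collide in pairs. Thus $\xi^{-1}(\ov{\cB}_g)=\Delta$, and this has the expected codimension $k$.

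Second, $H^{k,0}(\ov{\M}_{1,k})$ is isomorphic to the space of cusp forms of weight $k+1=g$ for $\mathrm{SL}_2(\mathbb{Z})$, see \cite[\S2]{FP13}. This space is nonzero for our values of $g$.

The next lemma places a cover of this family in the boundary of every stratum. By (C1), the genus $1$ stratum $\cP(2g-2,(-2)^k)$ has two components, one of each parity. Each component $W$ has dimension $k$, and forgetting the zero gives a quasi-finite, hence dominant, map $W\rightarrow\M_{1,k}$.

\begin{lemma}
\label{lem:lift}
For every non-hyperelliptic component $\cP$ of $\cP(\mu)$, there are a component $W$ and a map of coarse spaces
\[
f\colon\M_{1,k}\times W\longrightarrow\ov{\cP}
\]
lifting $\xi$, such that $f^*$ vanishes on negligible classes.
\end{lemma}

\begin{proof}
Place $E\in\M_{1,k}$ on the top level with its holomorphic differential, and glue its marked points to the $k$ double poles of $E'\in W$. If $n=1$, mark the zero of $E'$. If $n\geq 2$, attach at this zero a fixed rational curve with a differential of signature $(\mu,-2g)$, on a third level. The global residue condition follows from the residue theorem, and there is one class of prong-matchings. By (M1), this defines a map $f$ to $\ov{\cP}(\mu)$ lifting $\xi$.

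An involution preserving the levels has quotient of positive genus, as above. By Lemma \ref{lem:limit}, the image of $f$ is not in the closure of a hyperelliptic component. If all $m_i$ are even, then the two choices of $W$ give the two parities, by Lemma \ref{lem:parity}. By (C3), every non-hyperelliptic component is reached.

The enhanced level graph is constant along $f$. Hence the pull-back of a negligible class lies in the ideal generated by $f^*\eta$ and the classes \eqref{eq:normal}. These are combinations of $\psi$-classes, by (M3) and \eqref{eq:etapsi}. They vanish, since all $\psi$-classes vanish on the spaces $\M_{1,m}$ and the rational component is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:biell}]
Let $\alpha$ be the pull-back of $[\ov{\cB}_g]$ to $\ov{\cP}$. By Lemmas \ref{lem:negl} and \ref{lem:lift}, it is enough to show that $f^*\alpha\neq 0$. Up to a positive factor, $f^*\alpha$ is the pull-back of the diagonal of $\ov{\M}_{1,k}\times\ov{\M}_{1,k}$ to $\M_{1,k}\times W$. The diagonal has a nonzero K\"unneth component in
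\[
H^{k,0}(\ov{\M}_{1,k})\otimes H^{0,k}(\ov{\M}_{1,k}).
\]
The pull-backs from $H^k(\ov{\M}_{1,k})$ to the weight $k$ parts of $H^k(\M_{1,k})$ and $H^k(W)$ are morphisms of Hodge structures. They are injective on $H^{k,0}$ and $H^{0,k}$, because both maps are dominant and classes supported on a divisor have no component of these types. Hence this K\"unneth component has nonzero pull-back, and $f^*\alpha\neq 0$.
\end{proof}


\section{Examples}
\label{sec:ex}

We end with the first cases of Theorem \ref{thm:prym} and a check of the intersection numbers in \S\ref{sec:test}.

\subsection{The stratum $\cP(10,2,-8)$}
This is \eqref{eq:typeA} with $k=2$. One has $\kappa=5$ and $\kappa'=3$. The degrees of $D_1,\dots,D_4$ on $\beta_{ij}$ are
\[
-1,\qquad -\tfrac85,\qquad 1,\qquad \tfrac25,
\]
and the least common multiples $\ell_\Gamma$ of the $\kappa_e$ are $9,5,11,15$. On the compactification, \eqref{eq:etapsi} extends to the relation
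\[
\eta=(m_i+1)\,\psi_i-\sum_\Gamma\ell_\Gamma\,[D_\Gamma],
\]
summed over the two-level graphs with $p_i$ on the lower level \cite[Prop.~8.2]{CMZ22}. For the points $y$ and $x$, the right side has degree
\[
3-(-8+11)=0 \qquad\mbox{and}\qquad 0-(-9-8+11+6)=0,
\]
respectively. Both agree with $\beta_{ij}\cdot\eta=0$.

\subsection{Genus $7$ and genus $11$}
The moves (A) and (B) give
\[
(6)\longmapsto(10,2)\longmapsto(20).
\]
The first step shows that the hyperelliptic divisor is non-tautological on $\cP(10,2)$, where it lies in the odd component. Move (D) gives the same conclusion for $(10,1,1)$, $(5,5,2)$ and $(5,5,1,1)$. The second step gives a non-tautological cycle of codimension $2$ on the minimal stratum of genus $11$, formed by double covers of quadratic differentials on elliptic curves.

\subsection{Zeros of equal order}
Let $\mu$ consist of $2r$ entries equal to $m$, with $m\geq 2r+1$. Every pairing of the zeros satisfies \eqref{eq:bound} with $h=0$. Hence the algebraic classes span a subspace of $H^{2r-2}(\cH(\mu))$ of dimension at least $(2r-1)!!$. For instance, the Picard group of $\cH(5,5,5,5)$ has rank at least $3$.

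\subsection{A tautological hyperelliptic divisor}
Some lower bound is needed in Theorem \ref{thm:pic}. The hyperelliptic divisor of $\cP(2,1,1)$ is irreducible and is the full preimage of the hyperelliptic divisor of $\M_3$. The latter has class $9\lambda_1$ \cite{HM82}, so the former is a multiple of $\eta$. We do not claim that the bound \eqref{eq:bound} is sharp.


\begin{thebibliography}{BCGGM19b}

\bibitem[ACC$^+$25]{ACC25}
V.~Arena, S.~Canning, E.~Clader, R.~Haburcak, A.~Q.~Li, S.~C.~Mok, and C.~Tamborini, \emph{Holomorphic forms and non-tautological cycles on moduli spaces of curves}, Selecta Math. (N.S.) \textbf{31} (2025).

\bibitem[BCGGM19a]{BCGGM19a}
M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky, and M.~M\"oller, \emph{Strata of $k$-differentials}, Algebr. Geom. \textbf{6} (2019), 196--233.

\bibitem[BCGGM19b]{BCGGM19b}
M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky, and M.~M\"oller, \emph{The moduli space of multi-scale differentials}, arXiv:1910.13492.

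\bibitem[Boi15]{Boi15}
C.~Boissy, \emph{Connected components of the strata of the moduli space of meromorphic differentials}, Comment. Math. Helv. \textbf{90} (2015), 255--286.

\bibitem[Che19]{Che19}
D.~Chen, \emph{Tautological ring of strata of differentials}, Manuscripta Math. \textbf{158} (2019), 345--351.

\bibitem[Che24]{Che24}
D.~Chen, \emph{Nonvarying, affine and extremal geometry of strata of differentials}, Math. Proc. Cambridge Philos. Soc. \textbf{176} (2024); arXiv:2209.05539.

\bibitem[CCM24]{CCM24}
D.~Chen, M.~Costantini, and M.~M\"oller, \emph{On the Kodaira dimension of moduli spaces of Abelian differentials}, Camb. J. Math. \textbf{12} (2024).

\bibitem[CL26]{CL26}
D.~Chen and H.~Larson, \emph{Independence of tautological classes and cohomological stability for strata of differentials}, arXiv:2603.23850.

\bibitem[CY26]{CY26}
D.~Chen and F.~Yu, \emph{An algebro-geometric perspective on the topology of moduli spaces of differentials}, arXiv:2601.13127.

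\bibitem[CMZ22]{CMZ22}
M.~Costantini, M.~M\"oller, and J.~Zachhuber, \emph{The Chern classes and Euler characteristic of the moduli spaces of Abelian differentials}, Forum Math. Pi \textbf{10} (2022), e16.

\bibitem[Del]{Del}
P.~Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57, and \textbf{44} (1974), 5--77.

\bibitem[DG26]{DG26}
P.~Devkota and S.~Grushevsky, \emph{Non-trivial and non-tautological cohomology of strata of differentials}, with an appendix joint with D.~Chen and M.~M\"oller, arXiv:2602.22353.

\bibitem[FP13]{FP13}
C.~Faber and R.~Pandharipande, \emph{Tautological and non-tautological cohomology of the moduli space of curves}, Handbook of moduli, Vol.~I, Int. Press, 2013, 293--330.

\bibitem[GP03]{GP03}
T.~Graber and R.~Pandharipande, \emph{Constructions of nontautological classes on moduli spaces of curves}, Michigan Math. J. \textbf{51} (2003), 93--109.

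\bibitem[HM82]{HM82}
J.~Harris and D.~Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. \textbf{67} (1982), 23--88.

\bibitem[Joh80]{Joh80}
D.~Johnson, \emph{Spin structures and quadratic forms on surfaces}, J. London Math. Soc. (2) \textbf{22} (1980), 365--373.

\bibitem[KZ03]{KZ03}
M.~Kontsevich and A.~Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. \textbf{153} (2003), 631--678.

\bibitem[Tos26]{Tos26}
P.~Tosteson, \emph{Stable homology of strata of abelian differentials}, arXiv:2603.24563.

\bibitem[vZ18]{vZ18}
J.~van Zelm, \emph{Nontautological bielliptic cycles}, Pacific J. Math. \textbf{294} (2018), 495--504.

\bibitem[YZ12]{YZ12}
F.~Yu and K.~Zuo, \emph{Weierstrass filtration on Teichm\"uller curves and Lyapunov exponents: upper bounds}, arXiv:1209.2733.

\end{thebibliography}

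\end{document}
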